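\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\partial}
\newcommand{\ii}{{\rm i}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cP}{{\cal P}}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}

\begin{document}

\begin{center}
{\Large\bf Anyons with charges of both signs\\[4pt]
and nonsymmetric exclusion statistics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A model of multispecies anyons in a magnetic field is solved in the lowest
Landau level for arbitrary masses and for charges of either sign. The fluxes
have an arbitrary nonzero radius, within which a supersymmetric interaction
acts. Some modification at short distances is unavoidable, since structureless
point anyons of opposite charges have no states at the energy of this level.
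We show that in the model the level is exactly degenerate and obeys exclusion
statistics with the matrix $g_{ab}=\e_a\alpha_{ab}$, where $\alpha_{ab}$ is the
exchange statistics matrix and $\e_a$ the sign of the charge. This is proved
for every cluster coefficient in a box or in a slowly varying confining
potential, with an exponential bound on the contribution of higher levels.
On a sphere, Haldane's multiplicity formula holds exactly and gives the
equation of state at finite densities. A limit of the model yields explicit
wave functions of point anyons with the same multiplicity. Taking two
oppositely charged copies of each species, we obtain a Hamiltonian realization
of ideal exclusion statistics for every real matrix $g_{ab}$.
\end{abstract}

\section{Introduction}

Two notions of mutual statistics are in use for systems with several species
of particles, $a=1,\ldots,s$. Anyons are described by a symmetric matrix
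$\alpha_{ab}$: the phase is $\pi\alpha_{aa}$ for an interchange of identical
particles and $2\pi\alpha_{ab}$ for a full circuit of $a$ around $b$.
Exclusion statistics \cite{H91} is described by a matrix $g_{ab}$, which fixes
the number of many-particle states as
\begin{equation}
W=\prod_a\binom{D_a+N_a-1}{N_a}\;,\qquad
D_a=G_a-\sum_b g_{ab}(N_b-\delta_{ab})\;.
\label{Haldane}
\end{equation}
Here $N_a$ are the particle numbers and $G_a$ the numbers of single-particle
states, and no symmetry of $g_{ab}$ is required. In the resulting
thermodynamics \cite{Wu94,I94,IM97}, each single-particle state of species $a$
contributes $\ln\xi_a$ to the logarithm of the grand partition function, where
\begin{equation}
1-\frac1{\xi_a}=x_a\prod_b\xi_b^{-g_{ba}}\;,\qquad
\ln\xi_a=\sum_{k\ne0} f^a_k\,x^k\;.
\label{Wu}
\end{equation}
The $x_a$ are Gibbs factors, $k=(k_1,\ldots,k_s)$, and
$x^k=\prod_ax_a^{k_a}$. The first equation determines the coefficients
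$f^a_k$ uniquely; for their explicit form see Refs.~\cite{IM97,Iguchi}.

The two notions meet in the lowest Landau level (LLL). The equation of state
of LLL anyons was found for one species in Ref.~\cite{dVO94} and for several
species with equal charges in Ref.~\cite{IMO95}. Isakov and Mashkevich
\cite{IM97} extended it to arbitrary masses and to arbitrary charges of one
sign, with the result $g_{ab}=\alpha_{ab}$. For one species, the states have
also been counted on closed surfaces \cite{LO94,OP19}.

These solutions rely on the wave functions being holomorphic in all the
coordinates, and this is lost when both signs of charge are present. That
case occurs in the fractional quantum Hall effect (FQHE). Haldane
\cite{H91} argued that the mutual parameters of quasielectrons and quasiholes
are antisymmetric, and numerical spectra support the antisymmetry
\cite{SWY96,ICJ97}. The statistics matrices expected in several pictures of
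the quasiparticles, LLL anyons among them, are compared in
Ref.~\cite{WYHK98}. An adiabatic argument connecting $g_{ab}$ to $\alpha_{ab}$
through the Hall response is given in Ref.~\cite{YMSY15}. The expected
answer is thus known: a flux that weakens the magnetic field for one sign of
charge strengthens it for the other. Whether the spectrum of an anyon
Hamiltonian actually produces the thermodynamics of a nonsymmetric matrix was
posed as an open problem in Refs.~\cite{IM97,M97}. We know of no solution,
nor of a local Hamiltonian realizing (\ref{Wu}) for a general matrix.

In this paper we exhibit an anyon Hamiltonian for which
\begin{equation}
g_{ab}=\e_a\alpha_{ab}\;,\qquad \e_a=\pm1\;,
\label{main}
\end{equation}
can be derived exactly, for any masses, any nonzero charges with signs $\e_a$,
and any real symmetric $\alpha_{ab}$. Neither a mean-field nor a local density
approximation is made.

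In Sec.~\ref{MODEL} we show that for structureless point anyons of opposite
charges the LLL is empty, and then define the model. It differs from the usual
one by an internal excited state of each particle and by terms acting within
an arbitrarily small distance $R$. In Sec.~\ref{LLL} we find its LLL, prove
that there is a gap above it, and calculate a partition function twisted by a
rotation.

Section \ref{CLUSTER} deals with the cluster expansion of the full,
unprojected Hamiltonian. The result, Eq.~(\ref{bfinal}), gives all the
cluster coefficients in a box, in harmonic wells of unrelated strengths, and
in general confining potentials. In Sec.~\ref{SPHERE} we obtain
(\ref{Haldane}) exactly on a sphere, deduce the equation of state, and take
the limit of point fluxes. Section \ref{EXAMP} contains two applications: FQHE
quasiparticles, and a realization of an arbitrary matrix $g_{ab}$.

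We close with remarks on what the derivation leaves open.

\section{Anyons with charges of both signs}
\label{MODEL}

Particles are labeled by $j,l=1,\ldots,N$ and have complex coordinates $z_j$,
with $X=(z_1,\ldots,z_N)$. A particle label on a mass, a charge, or $\alpha$
refers to the species of that particle. For charges $e_a$ in a field $B$ we put
\begin{equation}
B_a=-e_aB\ne0\;,\qquad \e_a={\rm sgn}\,B_a\;,\qquad
\rho_{{\rm L}a}=|B_a|/2\pi\;,
\end{equation}
and call a particle positive or negative according to $\e_a$.

\subsection{Point fluxes}
\label{NOGO}

Consider first the usual Hamiltonian, a sum of Landau Hamiltonians acting on
multivalued functions, with the regular (Friedrichs) boundary condition at
coinciding points. The energy counted from $\sum_j|B_j|/2m_j$ is
\begin{equation}
\sum_{\e_j=+}\frac2{m_j}\Bigl\|\Bigl(\bar\D_j+\frac{|B_j|}4z_j\Bigr)\Psi\Bigr\|^2
+\sum_{\e_j=-}\frac2{m_j}\Bigl\|\Bigl(\D_j+\frac{|B_j|}4\bar z_j\Bigr)\Psi\Bigr\|^2 .
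\label{form}
\end{equation}
It vanishes only if $\Psi=f\exp(-\sum_j|B_j||z_j|^2/4)$, with $f$ holomorphic
in the positive coordinates and antiholomorphic in the negative ones.

Let $j$ be positive, $l$ negative, and $\alpha=\alpha_{jl}$ not an integer.
For $z_j$ near $z_l$ and away from the other particles, there is a Laurent
expansion
\begin{equation}
f=\sum_{n=-\infty}^\infty f_n\,(z_j-z_l)^{n+\alpha}\;,
\end{equation}
with $f_n$ smooth in the remaining coordinates and independent of $z_j$.
Square integrability requires $f_n=0$ for $n+\alpha\le-1$. The condition
$\D_lf=0$ reads
\begin{equation}
(n+1+\alpha)f_{n+1}=\D_lf_n\;,
\end{equation}
so that all the $f_n$ vanish. Being real analytic, $f$ then vanishes
everywhere. Hence {\em there is no state at the LLL energy as soon as one
oppositely charged pair has fractional mutual statistics}. To have an exactly
degenerate LLL, one must change the interaction at short distances.

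\subsection{The Hamiltonian}

Let $u(z)$ be any smooth, real, rotationally symmetric function equal to
$\ln|z|$ for $|z|\ge R$. Then $\nabla^2u$ describes a tube of flux $2\pi$ and
radius $R$. Define
\begin{equation}
S=\sum_{j<l}\alpha_{jl}\,u(z_j-z_l)\;,\qquad
\varphi=\frac14\sum_jB_j|z_j|^2-S\;.
\end{equation}
Give each particle two internal states, described by operators with
$\{c_j,c_l^\dagger\}=\delta_{jl}$ and $\{c_j,c_l\}=0$. The model is
\begin{equation}
H=QQ^\dagger+Q^\dagger Q\;,\qquad
Q=\sum_j\sqrt{\frac2{m_j}}\;c_j^\dagger\,(\bar\D_j+\bar\D_j\varphi)\;,\qquad Q^2=0\;.
\label{H}
\end{equation}
Supersymmetric Hamiltonians for anyons, including anyons with fluxes of finite
size, go back to Refs.~\cite{GMFRS90,CLL92}; see also Ref.~\cite{LLM92}.

Working out the anticommutator, with $\nabla^\perp=(-\D_y,\D_x)$, one finds
\begin{align}
H&=\sum_j\frac1{2m_j}\bigl(-\ii\nabla_j-\nabla_j^\perp\varphi\bigr)^2+U(X)\;,
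\label{Hexpl}\\
U&=\sum_j\frac{B_j}{m_j}\Bigl(c_j^\dagger c_j-\frac12\Bigr)
-\frac12\sum_{j<l}\alpha_{jl}\,\nabla^2u(z_j-z_l)\,[c_{jl}^\dagger,c_{jl}]\;,
\label{U}
\end{align}
where $c_{jl}=c_j/\sqrt{m_j}-c_l/\sqrt{m_l}$. When all the distances exceed
$R$, this is the usual anyon Hamiltonian in the single-valued gauge, plus a
constant Zeeman term.

Put $d_j=c_j$ for positive particles and $d_j=c_j^\dagger$ for negative ones,
and let $|0\rangle$ be the internal state annihilated by all the $d_j$. In
this state the Zeeman term cancels the zero-point energy. The operator
$d_j^\dagger$ takes particle $j$ to a partner state, which lies higher by
$|B_j|/m_j$ and whose exchange phase differs by $\pi$. We denote the number of
excited particles by $F=\sum_jd_j^\dagger d_j$. The second term of (\ref{U})
changes $F$ only when two opposite charges overlap, and then by two units.
Thus $(-1)^F$ commutes with $H$, and it anticommutes with $Q$.

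A permutation $\sigma$ of particles within each species acts on the
coordinates and on the labels of the $d_j$, leaving $|0\rangle$ invariant.
Physical states are those invariant under all such $\sigma$. The permutations
commute with $Q$, and so does the angular momentum
\begin{equation}
J=\sum_j\bigl(z_j\D_j-\bar z_j\bar\D_j-\e_jd_j^\dagger d_j\bigr)
+\sum_{j<l}\alpha_{jl}\;.
\label{J}
\end{equation}
The constant in $J$ is the one produced by passing to the multivalued gauge.

If all the particles are positive, the functions
$e^{-\varphi}f(z)|0\rangle$ with polynomial $f$ have zero energy. They are the
LLL states of Ref.~\cite{IM97}, with $|z_j-z_l|^{\alpha_{jl}}$ rounded off at
distances below $R$.

\section{The lowest Landau level}
\label{LLL}

\subsection{Spectrum in the plane}
\label{SPECTRUM}

We work in the space of all wave functions and impose the permutation symmetry
at the end. A subscript $0$ refers to $\alpha_{ab}=0$. The starting point is
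the relation
\begin{equation}
Q=e^{S}Q_0\,e^{-S}\;,
\label{conj}
\end{equation}
a conjugation of the kind introduced by Witten \cite{Witten}. Since $e^{\pm S}$
are in general unbounded, some control of long distances is needed.

Write $H=\cD^2$ with $\cD=Q+Q^\dagger$. This is a Dirac operator. It is
essentially self-adjoint on smooth functions of compact support, and
$e^{\ii t\cD}$ propagates at a finite speed \cite{Chernoff}. Call an operator
{\em short-ranged} if the norm of its block between two unit cubes of the
configuration space falls off faster than any power of their distance,
uniformly in their position. Such an operator is bounded.

We use two standard consequences of the finite speed \cite{CGT}. First, if a
function $\Gamma$ is bounded together with each of its derivatives, then
$\Gamma(\cD)$ is short-ranged. Indeed, a smooth cutoff of the Fourier transform
of $\Gamma$ at $|t|\sim r$ changes $\Gamma$ by less than any power of $1/r$, and
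it leaves an operator of range ${\cal O}(r)$. Second, if $\Gamma$ is a Schwartz
function, elliptic regularity gives a smooth kernel with
\begin{equation}
|\Gamma(\cD)(X,X')|\le C_p\,(1+|X-X'|)^{-p}\quad\mbox{for every }p\;.
\label{decay}
\end{equation}
The constants are uniform because the field strengths and their derivatives
are bounded.

Now $u(z)-\ln(1+|z|)$ is bounded, so that $e^{S(X)-S(X')}$ is bounded by a
constant times a power of $1+|X-X'|$. Conjugation by $e^S$ therefore preserves
both the short range and the bound (\ref{decay}).

The operator $H_0$ is a sum of free Landau Hamiltonians with Zeeman terms.
Let $\Pi_0$ project on its kernel, which has $F=0$, and let
$h_0=Q_0^\dagger H_0^{-1}(1-\Pi_0)$. Then $Q_0h_0+h_0Q_0=1-\Pi_0$. Since $H_0$
has a gap, $\Pi_0$ is a Schwartz function of $\cD_0$. Further, $h_0$ is the part
of $\Gamma(\cD_0)$ that lowers $\sum_jc_j^\dagger c_j$ by one, where $\Gamma$ is
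smooth and odd and $\Gamma(\lambda)=1/\lambda$ outside the gap. It follows that
\begin{equation}
\Pi=e^S\,\Pi_0\,e^{-S}\;,\qquad h=e^Sh_0\,e^{-S}
\end{equation}
are bounded. They preserve the Schwartz space, as one sees for $\Pi_0$ and
$h_0$ in the oscillator basis. On that space
\begin{equation}
Qh+hQ=1-\Pi\;,\qquad Q\Pi=\Pi Q=0\;,\qquad \Pi^2=\Pi\;.
\label{homotopy}
\end{equation}
Since $\|\cD\psi\|^2=\|Q\psi\|^2+\|Q^\dagger\psi\|^2$, continuity gives, for
all $\psi,\psi'$ in the domain of $\cD$,
\begin{equation}
\langle\psi',(1-\Pi)\psi\rangle=\langle Q^\dagger\psi',h\psi\rangle
+\langle h^\dagger\psi',Q\psi\rangle\;.
\label{weak}
\end{equation}

Let $\cP$, $\cP_1$, $\cP_2$ be the orthogonal projections on the kernel of $H$
and on the closures of the ranges of $Q$ and $Q^\dagger$. They add up to unity
and preserve the domain of $\cD$, and $\cD$ interchanges the last two
subspaces. By (\ref{homotopy}), $\Pi\cP_1=0$ and $\cP_2\Pi=0$. Take
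$\psi'=\psi$ in the range of $\cP_1$ or of $\cP_2$. Then
$\langle\psi,\Pi\psi\rangle=0$, and one of the two terms on the right of
(\ref{weak}) vanishes. Hence $\|\psi\|\le\|h\|\,\|\cD\psi\|$, that is,
\begin{equation}
H\ge\|h\|^{-2}\,(1-\cP)\;.
\label{gap}
\end{equation}
Next, take $\psi,\psi'$ in the kernel of $H$ in (\ref{weak}), and note also
that $\Pi(\cP_1+\cP_2)\Pi=0$. This gives
\begin{equation}
\cP\,\Pi\,\cP=\cP\;,\qquad \Pi\,\cP\,\Pi=\Pi\;.
\label{PPi}
\end{equation}
Thus $\cP$ maps the range of $\Pi$ isomorphically onto the kernel of $H$, the
inverse being $\Pi$. Both maps commute with rotations, permutations, and
$(-1)^F$.

We conclude that {\em $H$ has an exactly degenerate level at zero energy,
separated by a gap from the rest of the spectrum and containing no states of
odd $F$}. This is the LLL of the model. The states
\begin{equation}
\Psi_{\{\ell_j\}}=\cP\,\Bigl[e^{S-\sum_j|B_j||z_j|^2/4}
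\Bigl\{\prod_{\e_j=+}z_j^{\ell_j}\prod_{\e_j=-}\bar z_j^{\,\ell_j}\Bigr\}_{\rm sym}
|0\rangle\Bigr]\;,
\label{states}
\end{equation}
with integers $\ell_j\ge0$ ordered within each species, are linearly
independent and complete in its physical part. They have
\begin{equation}
J=\sum_j\e_j\ell_j+\sum_{j<l}\alpha_{jl}\;.
\label{Jspec}
\end{equation}

\subsection{Twisted partition function}
\label{TWIST}

For positive particles, a term $\varpi J$ in the Hamiltonian acts as the
harmonic potential of Ref.~\cite{IM97}, and (\ref{Jspec}) gives the spectrum
found there. With both signs present, $J$ is unbounded below. We therefore
take $\varpi$ imaginary and define
\begin{align}
\tilde Z_{N_1\ldots N_s}&=\frac1{\prod_aN_a!}\sum_\sigma\tau_\sigma(e^{-\beta H})\;,
\\
\tau_\sigma(A)&=\int dX\,\tr\bigl[(-1)^F(e^{\ii\theta J}\sigma A)(X,X)\bigr]\;.
\end{align}
The trace is over the internal states, $0<|\theta|\le1/(4N)$, and we write
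$q=e^{\ii\theta}$.

The eigenvalues of a permutation are roots of unity of order at most $N$, so
that $|q\sigma X-X|$ is bounded below by a positive multiple of $|X|$.
Consequently $\tau_\sigma(A)$, as well as the double integral for
$\tau_\sigma(AA')$, converges absolutely for kernels obeying (\ref{decay}).
Suppose that $A$ and $A'$ commute with $e^{\ii\theta J}\sigma$. Interchanging
the integrations then gives $\tau_\sigma(AA')=\pm\tau_\sigma(A'A)$. The upper
sign applies if both operators commute with $(-1)^F$, the lower one if both
anticommute with it.

The usual index argument \cite{MS67} can now be used. Owing to the gap,
$O={\rm sgn}(\cD)\,e^{-\beta\cD^2/2}$ is a Schwartz function of $\cD$. It
anticommutes with $(-1)^F$, so that $\tau_\sigma(O^2)=0$. Since
$O^2=e^{-\beta H}-\cP$, Eq.~(\ref{PPi}) yields
\begin{equation}
\tau_\sigma(e^{-\beta H})=\tau_\sigma(\cP\Pi\cP)=\tau_\sigma(\Pi\cP)
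=\tau_\sigma(\Pi\cP\Pi)=\tau_\sigma(\Pi)\;.
\end{equation}
In the last expression the factors $e^{\pm S}$ cancel, because
$S(q\sigma X)=S(X)$. What remains is a free problem, in which a cycle of length
$n$ of species $a$ contributes
\begin{equation}
\rho_{{\rm L}a}\int d^2z\,\exp\Bigl[-\frac{|B_a|}2(1-q^{\e_an})|z|^2\Bigr]
=\frac1{1-q^{\e_an}}\;.
\end{equation}
The sum over permutations is that for bosons in an oscillator, and so, at any
temperature,
\begin{equation}
\tilde Z_{N_1\ldots N_s}=\exp\Bigl(\ii\theta\sum_{j<l}\alpha_{jl}\Bigr)
\prod_a\prod_{n=1}^{N_a}\frac1{1-q^{\e_an}}\;.
\label{Ztilde}
\end{equation}

We will need the formal series
$\tilde\Xi(x)=\sum_k\tilde Z_kx^k=\exp\sum_{k\ne0}\tilde b_kx^k$ as $\theta\to0$.
As is customary for $q$-hypergeometric sums, we use a difference equation.
Comparing (\ref{Ztilde}) at $N_a$ and $N_a+1$, one has
\begin{equation}
1-\frac{\tilde\Xi(x_1,\ldots,q^{\e_a}x_a,\ldots,x_s)}{\tilde\Xi(x)}
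=x_a\,\frac{\tilde\Xi(q^{\alpha_{a1}}x_1,\ldots,q^{\alpha_{as}}x_s)}{\tilde\Xi(x)}\;.
\label{qdiff}
\end{equation}
Put $w_k(\theta)=-\ii\theta\,\tilde b_k$. The ratio corresponding to a shift
$x_b\to q^{n_b}x_b$ equals
\begin{equation}
\exp\Bigl[-\sum_k\frac{q^{n\cdot k}-1}{\ii\theta}\,w_k(\theta)\,x^k\Bigr]\;.
\end{equation}
For $k_a\ge1$, the coefficient of $x^k$ in (\ref{qdiff}) therefore expresses
$w_k(\theta)$ as a polynomial in the $w$'s of lower order, with coefficients
regular at $\theta=0$. By induction, the limits $w_k=w_k(0)$ exist. In the
limit, (\ref{qdiff}) becomes the first of Eqs.~(\ref{Wu}), with
$\ln\xi_a=\e_a\sum_kk_aw_kx^k$ and $g_{ba}=\e_b\alpha_{ba}$. Thus
\begin{equation}
f^a_k=\e_ak_aw_k\;,\qquad w_k=\lim_{\theta\to0}(-\ii\theta\,\tilde b_k)\;,
\label{fw}
\end{equation}
where $f^a_k$ refers to the statistics matrix (\ref{main}).

\section{Cluster expansion}
\label{CLUSTER}

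We turn to the actual partition functions,
\begin{equation}
Z_{N_1\ldots N_s}={\rm Tr}\,\exp\Bigl[-\beta H-\sum_jv_j(z_j/L)\Bigr]\;,\qquad
\ln\sum_kZ_kx^k=\sum_{k\ne0}b_kx^k\;.
\label{Z}
\end{equation}
The trace is over all physical states, the $x_a$ are fugacities, and $v_a$ is
the external potential of species $a$ in units of the temperature. We assume
that each $v_a$ is continuous and grows at least as a positive power of $|z|$.
A box is also allowed: $v_a=0$ in a disc, with Dirichlet walls. The
thermodynamic limit is $L\to\infty$.

In this section $k$ is fixed, $N=\sum_ak_a$, and $k!=\prod_ak_a!$. We choose
the unit of energy so that $\beta\ge1$. Constants $C$ may depend on $k$ and on
the parameters of $H$, but not on $\beta$, $\theta$, $L$, or the coordinates.

\subsection{Loop representation}

The vector potential in (\ref{Hexpl}) is smooth and divergence-free, and $U$
is bounded. Hence the Feynman--Kac--It\^o formula \cite{Simon} applies, and
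both $Z_k$ and $\tilde Z_k$ may be written as integrals over Brownian paths,
as in Ref.~\cite{Ginibre}. Apart from the external potential, they have the form
\begin{equation}
\frac1{k!}\sum_\sigma\int dX\int d\mu(\omega)\,e^{\ii\Phi(\omega)}I_\pm(\sigma,\omega)\;,
\qquad \Phi=\sum_j\frac{B_j}2\im\int\bar\omega_j\,d\omega_j\;.
\label{FK}
\end{equation}
The path $\omega_j(t)$ runs from $z_j$ to $qz_{\sigma(j)}$ in time $\beta$, and
its Wiener measure has total weight
$(m_j/2\pi\beta)\exp[-m_j|qz_{\sigma(j)}-z_j|^2/2\beta]$. The interaction is
contained in
\begin{equation}
I_\pm=\exp\Bigl[\ii\sum_{j<l}\alpha_{jl}(\theta-\Theta_{jl})\Bigr]\,
\tr\Bigl[(\pm1)^Fr_\sigma\,{\rm T}e^{-\int_0^\beta U(\omega(t))\,dt}\Bigr]\;.
\end{equation}
Here $\Theta_{jl}=\int\nabla^\perp u(\omega_j-\omega_l)\cdot d(\omega_j-\omega_l)$,
the symbol T denotes time ordering, and $r_\sigma$ is the action of the rotation
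and the permutation on the internal states. For $\tilde Z_k$ one takes $I_-$.
For $Z_k$ one takes $I_+$ with $\theta=0$ and inserts the factor
$\exp[-\beta^{-1}\sum_j\int v_j(\omega_j/L)\,dt]$.

Call the union of the paths in a cycle of $\sigma$ a loop. Suppose that the
loops fall into two nonempty groups, lying on opposite sides of a straight
strip of width $R$. Then $I_\pm$ is the product of the corresponding weights of
the two groups. For the internal trace this is so because $U$ splits into two
even operators acting on different particles. As for the phase, let $j$ belong
to the first group and $l$ to the second. The difference $\omega_j-\omega_l$
stays in a half-plane on which its argument is single-valued, so that
\begin{equation}
\Theta_{jl}=\theta+\arg(z_{\sigma(j)}-z_{\sigma(l)})-\arg(z_j-z_l)\;.
\end{equation}
The sum of $\alpha_{jl}(\theta-\Theta_{jl})$ over all such pairs vanishes,
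because $\sigma$ preserves both the groups and the species.

Define the connected weight $I^{\rm c}_\pm$ in the usual way: $I_\pm$ is the
sum, over all partitions of the set of loops, of the products of the connected
weights of the blocks. The coefficients $b_k$ and $\tilde b_k$ are then given by
(\ref{FK}) with $I_\pm$ replaced by $I^{\rm c}_\pm$. The factorization just
shown holds for every subset of the loops. Therefore $I^{\rm c}_\pm$ vanishes
whenever a separating strip exists.

Let $\zeta$ be the center of mass of $X$, and put $y_j=z_j-\zeta$,
$dX=d^2\zeta\,dY$, and $|Y|=\max_j|y_j|$. Write
\begin{equation}
\omega_j(t)=\zeta+(q-1)\zeta\,t/\beta+\omega'_j(t)\;,
\label{shift}
\end{equation}
so that $\omega'_j$ runs from $y_j$ to $qy_{\sigma(j)}$. The weights $I_\pm$
involve only differences of paths, and hence
$I^{\rm c}_\pm(\sigma,\omega)=I^{\rm c}_\pm(\sigma,\omega')$.

If this quantity is nonzero, no strip parallel to a coordinate axis separates
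the loops of $\omega'$. Within a loop, the end of one path is at most
$|\theta||Y|$ away from the start of the next. The extent of all the paths along
either axis is thus at most $\ell+N|\theta||Y|+NR$, where $\ell$ is the sum of
their diameters. The origin lies in the convex hull of the $y_j$, so $|Y|$ is
at most twice this number. With $|\theta|\le1/(4N)$ we get
$|Y|\le4(\ell+NR)$.

For $|Y|>8NR$, some path must therefore have a diameter of at least
$|Y|/(8N)$. Either its endpoints are far apart or it makes a large excursion
from a straight line, and both have a Gaussian cost. Together with
$|I^{\rm c}_\pm|\le Ce^{C\beta}$, this gives, for all $Y$,
\begin{equation}
\int d\mu(\omega')\,|I^{\rm c}_\pm(\sigma,\omega')|
\le C\exp\Bigl(C\beta-\frac{|Y|^2}{C\beta}\Bigr)\;.
\label{bound}
\end{equation}
In particular, the following integrals converge absolutely:
\begin{equation}
\gamma^\pm_k(\beta)=\frac1{k!}\sum_\sigma\int dY\int d\mu(\omega')\,
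e^{\ii\Phi(\omega')}I^{\rm c}_\pm(\sigma,\omega')\Big|_{\theta=0}\;.
\label{gamma}
\end{equation}

\subsection{Thermodynamic limit}

The dependence on $\zeta$ can be made explicit. Since $\sum_jm_jy_j=0$, the
substitution (\ref{shift}) multiplies the Wiener measure by
$\exp(-m_{\rm tot}|q-1|^2|\zeta|^2/2\beta)$, where $m_{\rm tot}=\sum_jm_j$.
Integration by parts gives
\begin{equation}
\Phi(\omega)=\Phi(\omega')+\frac12B_{\rm tot}|\zeta|^2\sin\theta
+\im\bigl[(q-1)\zeta\bar\kappa\bigr]\;,
\end{equation}
where $B_{\rm tot}=\sum_ak_aB_a$ and
$\kappa=\beta^{-1}\sum_jB_j\int\omega'_j\,dt$. The boundary terms are
proportional to $\sum_jB_j(y_{\sigma(j)}-y_j)$ and cancel.

Consider first $b_k$, for which $\theta=0$. Then $\zeta$ enters only through
the external potential. For any fixed paths $\omega'$,
\begin{equation}
\frac1{L^2}\int d^2\zeta\,
\exp\Bigl[-\frac1\beta\sum_j\int_0^\beta v_j\Bigl(\frac{\zeta+\omega'_j}L\Bigr)dt\Bigr]
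\;\longrightarrow\;\int d^2z\,e^{-\sum_ak_av_a(z)}\;.
\end{equation}
The left-hand side is bounded uniformly in $L$ and $\omega'$. To see this,
replace all the potentials but one by their minima and apply Jensen's
inequality to the remaining time average. By (\ref{bound}) and dominated
convergence,
\begin{equation}
\lim_{L\to\infty}\frac{b_k}{L^2}=\gamma^+_k(\beta)\int d^2z\,e^{-\sum_ak_av_a(z)}\;.
\label{bgamma}
\end{equation}
This establishes, for the present model, the thermodynamic limit prescription
of Refs.~\cite{CGO89,O92}.

For $\tilde b_k$, the integral over $\zeta$ is Gaussian and equals
\begin{equation}
\frac\pi\Lambda\exp\Bigl(-\frac{|q-1|^2|\kappa|^2}{4\Lambda}\Bigr)\;,\qquad
\Lambda=\frac{m_{\rm tot}|q-1|^2}{2\beta}-\frac\ii2B_{\rm tot}\sin\theta\;.
\end{equation}
As ${\rm Re}\,\Lambda>0$, the exponential has modulus at most one. Let
$B_{\rm tot}\ne0$ and $\theta\to0$. The exponential then tends to one, while
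$-\ii\theta\pi/\Lambda\to2\pi/B_{\rm tot}$. Write each $\omega'_j$ as a straight
line plus a Brownian bridge independent of $\theta$. The rest of the integrand
then converges in probability to its value at $\theta=0$. It is bounded at
fixed $Y$, and the $Y$ integral is controlled by (\ref{bound}). Hence
$w_k=2\pi\gamma^-_k/B_{\rm tot}$, and (\ref{fw}) gives
\begin{equation}
\gamma^-_k(\beta)=\frac{B_{\rm tot}}{2\pi}\,w_k=\sum_a\rho_{{\rm L}a}f^a_k\;.
\label{gammaminus}
\end{equation}
The bound (\ref{bound}) is locally uniform in the $B_a$, so $\gamma^-_k$ is
continuous in them, whereas $w_k$ depends only on their signs. Therefore
(\ref{gammaminus}) holds for $B_{\rm tot}=0$ as well.

\subsection{Cluster coefficients}

It remains to compare $\gamma^+_k$ with $\gamma^-_k$. By the definition of the
connected weight, the integrand of the $Y$ integral in (\ref{gamma}), summed
over $\sigma$, is a fixed polynomial in the quantities
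\begin{equation}
K^\pm_A=\sum_\sigma\tr\bigl[(\pm1)^F(\sigma e^{-\beta H_A})(X_A,X_A)\bigr]\;.
\end{equation}
Here $A$ is a subset of the $N$ particles, $H_A$ is its Hamiltonian, and
$\sigma$ permutes $A$.

Let $\Delta>0$ be the smallest of the gaps (\ref{gap}) of the $H_A$. Write
\begin{equation}
e^{-\beta H_A}=e^{-H_A/2}\,e^{-(\beta-1)H_A}\,e^{-H_A/2}\;.
\end{equation}
By the path representation, $e^{-H_A/2}$ is bounded from $L^2$ to $L^\infty$.
Since $H_A\ge0$, it follows that $|K^\pm_A|\le C$. The difference
$K^+_A-K^-_A$ involves only states of odd $F$, and none of these is in the LLL.
Hence $|K^+_A-K^-_A|\le Ce^{-\beta\Delta}$.

The integrands of $\gamma^+_k$ and $\gamma^-_k$ thus differ by at most
$Ce^{-\beta\Delta}$. We use this for $|Y|\le C'\beta$, a region of volume
${\cal O}(\beta^{2N-2})$. For $C'$ large enough, (\ref{bound}) shows that the
remaining region contributes ${\cal O}(e^{-\beta\Delta})$. Combining this with
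(\ref{bgamma}) and (\ref{gammaminus}), we obtain, {\em for every $k$ and for
arbitrary masses, charges, and flux profile},
\begin{equation}
\lim_{L\to\infty}\frac{b_k}{L^2}=
\Bigl[\sum_a\rho_{{\rm L}a}f^a_k+{\cal O}\bigl(\beta^{2N-2}e^{-\beta\Delta}\bigr)\Bigr]
\int d^2z\,e^{-\sum_ak_av_a(z)}\;,
\label{bfinal}
\end{equation}
{\em where the $f^a_k$ are the exclusion statistics coefficients (\ref{Wu}) for
$g_{ab}=\e_a\alpha_{ab}$.}

The LLL limit is $\beta\to\infty$ at fixed $v_a$ and $x_a$. Equivalently, all
the masses tend to zero in a fixed ratio at a fixed temperature. In this
limit, order by order in the fugacities,
\begin{equation}
\frac{\ln\Xi}{L^2}=\sum_a\rho_{{\rm L}a}\int d^2z\,
\ln\xi_a\bigl(x_1e^{-v_1(z)},\ldots,x_se^{-v_s(z)}\bigr)\;.
\label{lnXi}
\end{equation}
Neither $R$ nor the shape of the flux tube appears here.

Equation (\ref{gammaminus}) also shows that {\em in the LLL limit the cluster
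coefficient of every electrically neutral cluster vanishes}. This extends to
all orders the remark of Ref.~\cite{IM97} on the mixed second virial
coefficient for antisymmetric mutual statistics.

\section{Anyons on a sphere}
\label{SPHERE}

\subsection{Multiplicity and equation of state}

To reach finite densities without summing a series, we put the system on a
sphere of area $V$. Let particle $j$ be a two-component spinor in the field of
a monopole with an integer number $n_j\ne0$ of flux quanta, the same within each
species. Let $Q_0+Q_0^\dagger$ be the sum of the anticommuting single-particle
Dirac operators, normalized as in (\ref{H}). Each of them has exactly $|n_j|$
zero modes, which form one rotational multiplet. These modes have
$c_j^\dagger c_j=0$ if $n_j>0$ and $c_j^\dagger c_j=1$ if $n_j<0$.

Define $Q$ by (\ref{conj}) and $H$ as before, now with
$S=\sum_{j<l}\alpha_{jl}u(r_{jl})$, where $r_{jl}$ is the chord distance. On
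the sphere $\nabla^2\ln r=-2\pi/V$ for $r\ne0$. The field acting on a particle
of species $a$ outside all the flux tubes is therefore
\begin{equation}
B_a=\frac{2\pi}V\Bigl[n_a+\sum_b\alpha_{ab}(N_b-\delta_{ab})\Bigr]\;,
\end{equation}
and this is what has to be identified with the external field. With
$G_a=\rho_{{\rm L}a}V$, the relation takes the form
\begin{equation}
\e_an_a=G_a-\sum_b\e_a\alpha_{ab}(N_b-\delta_{ab})=D_a\;.
\label{Dirac}
\end{equation}
The integrality of $D_a$ is thus Dirac's quantization condition, as it is for
one species \cite{LO94}.

Suppose that all the $D_a$ are positive. The free zero modes then have $F=0$,
and the physical ones are the states of $N_a$ bosons in $D_a$ orbitals for each
$a$. The operators $e^{\pm S}$ are now bounded, so that the steps from
(\ref{homotopy}) to (\ref{PPi}) apply directly, with smooth wave functions in
place of Schwartz functions. Hence {\em the number of physical states of zero
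energy is exactly Haldane's multiplicity (\ref{Haldane}) with
$g_{ab}=\e_a\alpha_{ab}$}. Their angular momentum content is also that of the
free bosons.

Now let $V\to\infty$ at fixed densities $\rho_a=N_a/V$. The quantization
condition is met by shifting each $B_a$ by at most $2\pi/V$. By Stirling's
formula, the entropy of the LLL is
\begin{equation}
\ln W=\sum_a\Bigl[N_a\ln\Bigl(1+\frac{D_a}{N_a}\Bigr)
+D_a\ln\Bigl(1+\frac{N_a}{D_a}\Bigr)\Bigr]+{\cal O}(\ln V)\;.
\end{equation}
The derivative of the extensive part with respect to $V$ gives the equation of
state
\begin{equation}
\beta P=\sum_a\rho_{{\rm L}a}\ln\Bigl(1+
\frac{\rho_a}{\rho_{{\rm L}a}-\e_a\sum_b\alpha_{ab}\rho_b}\Bigr)\;,
\label{eos}
\end{equation}
valid at all densities for which the denominators are positive. The derivatives
with respect to $N_a$ reproduce (\ref{Wu}) with $\xi_a=1+N_a/D_a$, so that
(\ref{eos}) agrees with (\ref{lnXi}). When all $\e_a=1$, it is the equation of
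state of Ref.~\cite{IM97}.

\subsection{The limit of point fluxes}
\label{POINT}

The internal states and the flux radius can both be removed without changing
the multiplicity. We first make the positive particles light, and then let
$R\to0$.

Divide the masses of the positive particles by $\lambda^2$, with $\lambda\ge1$.
This replaces $Q$ by $\lambda^{F_+}Q\lambda^{-F_+}$, where $F_+$ and $F_-$
count the excited positive and negative particles. For a free LLL state $\chi$,
Eq.~(\ref{homotopy}) gives
\begin{equation}
{\cal C}\equiv e^S\chi+{\rm range}\,Q=\{\psi:\ Q\psi=0,\ \Pi\psi=e^S\chi\}\;,
\end{equation}
which is a closed affine subspace. The zero mode $\Psi_\lambda$ obtained by
projecting $e^S\chi$ is the element of least norm in $\lambda^{F_+}{\cal C}$.
It has $F_+=F_-$, because $H$ conserves $F_+-F_-$.

Let $\Psi_\infty$ be the element of least norm among those members of
${\cal C}$ that have $F=0$. Then $\|\Psi_\lambda\|\le\|\Psi_\infty\|$. The
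vector $\lambda^{-F_+}\Psi_\lambda$ lies in ${\cal C}$ and obeys the same bound,
and its part with $F>0$ is ${\cal O}(1/\lambda)$. Its only possible weak limit
is therefore $\Psi_\infty$. It follows that
$\langle\Psi_\infty,\Psi_\lambda\rangle\to\|\Psi_\infty\|^2$, and so
$\Psi_\lambda\to\Psi_\infty$ in norm.

To find $\Psi_\infty$, denote the positive and negative coordinates by $X_+$
and $X_-$. Write $S=S_++S_-$, where $S_-$ collects the pairs of two negative
particles. Let $e_\mu(X_+)$ be an orthonormal basis of the symmetric free LLL
states of the positive particles, and expand $\chi=\sum_\mu e_\mu\chi_\mu(X_-)$.

For $F=0$, the condition $Q\psi=0$ says that
$\psi=e^S\sum_\mu e_\mu\phi_\mu(X_-)$. The condition $\Pi\psi=e^S\chi$ says that
the free LLL projection of $\phi_\mu$ is $\chi_\mu$. The norm is
\begin{equation}
\|\psi\|^2=\int dX_-\,e^{2S_-}\phi^\dagger M\phi\;,\qquad
M_{\mu\nu}(X_-)=\int dX_+\,e^{2S_+}\,\bar e_\mu e_\nu\;.
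\end{equation}
It is least when $\eta=e^{2S_-}M\phi$ is orthogonal to all the allowed
variations of $\phi$, that is, when each $\eta_\nu$ is itself a free LLL state
of the negative particles. Thus
\begin{equation}
\Psi_\infty=e^{S_+-S_-}\sum_{\mu\nu}e_\mu(X_+)\,
\bigl(M^{-1}\bigr)_{\mu\nu}(X_-)\,\eta_\nu(X_-)\;.
\label{Psiinf}
\end{equation}
The map $\chi\mapsto\eta$ is injective between spaces of the same dimension
$W$, so every choice of symmetric $\eta_\nu$ occurs.

Assume now that
\begin{equation}
\alpha_{ab}\le0\ \ \mbox{if }\e_a=\e_b=-1\;,\qquad
\alpha_{ab}\ge0\ \ \mbox{otherwise}\;.
\label{signs}
\end{equation}
Any set of exchange phases can be represented in this way. Take
$u(r)=\ln R+u_1(r/R)$ with a fixed profile $u_1$, so that $e^{u(r)}\to r$
uniformly as $R\to0$. Then $e^{S_+}$ and $e^{-S_-}$ converge uniformly. So does
$M$, and its limit is continuous and positive definite everywhere. Hence
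(\ref{Psiinf}) converges uniformly to
\begin{equation}
\Psi=\prod_{j<l}r_{jl}^{|\alpha_{jl}|}\sum_{\mu\nu}e_\mu(X_+)\,
\bigl(M^{-1}\bigr)_{\mu\nu}(X_-)\,\eta_\nu(X_-)\;,
\label{Psipoint}
\end{equation}
where $M$ is now evaluated with $u=\ln r$.

{\em These are $W$ linearly independent wave functions of structureless point
anyons}, written in the single-valued gauge. For charges of one sign they are
the familiar Jastrow states. In general they satisfy the LLL condition of each
positive particle exactly. For the negative particles it is the overlaps
$\int dX_+\,\bar e_\mu e^S\Psi=\eta_\mu$ that satisfy the free LLL condition.
In other words, the negative particles are in the LLL defined by the Berry
connection of the positive ones. This is weaker than the vanishing of
(\ref{form}), so there is no conflict with Subsec.~\ref{NOGO}.

\section{Examples}
\label{EXAMP}

\subsection{Quasielectrons and quasiholes}

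For the Laughlin state at filling $1/m$, let species 1 be quasiholes and species
2 quasielectrons, with $B_1=-B_2>0$. Take
\begin{equation}
\alpha=\begin{pmatrix}1/m&2-1/m\\2-1/m&1/m-2\end{pmatrix},\qquad
g=\begin{pmatrix}1/m&2-1/m\\1/m-2&2-1/m\end{pmatrix}.
\end{equation}
The symmetric matrix $\alpha$ gives the exchange phase $\pi/m$ for either
species and the mutual phase $-2\pi/m$, as it should for an anyon and its
antiparticle. The matrix $g$ obtained from it by (\ref{main}) is the one found
by state counting in Refs.~\cite{SWY96,ICJ97}. The two descriptions therefore
hold for one and the same Hamiltonian. The integer parts of $\alpha_{ab}$ are
short-distance data, which we have taken from those references.

Condition (\ref{signs}) is met, so the wave functions (\ref{Psipoint}) apply.
All the LLL cluster coefficients with $k_1=k_2$ vanish.

\subsection{An arbitrary statistics matrix}

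The matrices (\ref{main}) obey $|g_{ab}|=|g_{ba}|$. This restriction can be
removed. Let $g_{ab}$ be any real $s\times s$ matrix. Introduce $2s$ species of
anyons $(a,\e)$, $\e=\pm1$, with
\begin{equation}
B_{a\e}=2\pi\e\rho_{{\rm L}a}\;,\qquad
\alpha_{a\e,b\e'}=\frac12\bigl(\e g_{ab}+\e'g_{ba}\bigr)\;.
\label{double}
\end{equation}
This $\alpha$ is symmetric, and the statistics matrix (\ref{main}) is
\begin{equation}
g_{a\e,b\e'}=\frac12\bigl(g_{ab}+\e\e'g_{ba}\bigr)\;,\qquad
\sum_{\e}g_{a\e,b\e'}=\sum_{\e'}g_{a\e,b\e'}=g_{ab}\;.
\label{sums}
\end{equation}

Regard $\e$ as an internal label, giving both copies of species $a$ the same
potential and the same fugacity. Let $\xi_a$ solve the $s$ equations (\ref{Wu})
with the matrix $g_{ab}$. By (\ref{sums}), $\xi_{a+}=\xi_{a-}=\xi_a$ then solves
the $2s$ equations of the doubled system, and the power series solution is
unique. Equation (\ref{lnXi}) becomes
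\begin{equation}
\frac{\ln\Xi}{L^2}=\sum_a2\rho_{{\rm L}a}\int d^2z\,
\ln\xi_a\bigl(x_1e^{-v_1(z)},\ldots,x_se^{-v_s(z)}\bigr)\;.
\end{equation}
On the sphere, with $N_a$ particles in each copy, Eqs.~(\ref{Dirac}) and
(\ref{sums}) give $D_{a+}=D_{a-}=D_a$. The multiplicity is then exactly $W^2$,
with $W$ given by (\ref{Haldane}). Thus {\em ideal exclusion statistics with
any real matrix $g_{ab}$ is realized by the anyons (\ref{double}) in the LLL},
every single-particle level being doubly degenerate.

In particular, let all the $\rho_{{\rm L}a}$ be equal, and let all the species
feel the same potential, proportional to $|z|^p$. The cluster coefficients are
then
\begin{equation}
b_k=\frac{Z_1}{(k_1+\cdots+k_s)^{1+\delta}}\sum_af^a_k\;,\qquad
\delta=\frac2p-1\;,
\end{equation}
where $Z_1$ is the single-particle partition function. A harmonic well gives
$\delta=0$, and a box gives $\delta=-1$. These are the coefficients derived
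from the combinatorial formula in Sec.~3 of Ref.~\cite{IM97}. The cluster and
virial expansions given there are thereby obtained from a Hamiltonian, for
every statistics matrix and every $\delta\ge-1$.

\section{Concluding remarks}

The equivalence between LLL anyons and exclusion statistics extends to charges
of both signs, with the sign of the charge multiplying the corresponding row of
the exchange matrix. For structureless point anyons the question does not
arise in its strict form, because the LLL is empty. With the interaction
(\ref{U}) the level is exactly degenerate, and its thermodynamics does not
depend on the radius or the profile of the fluxes. Since any $g_{ab}$ can be
reached, the existence of a local Hamiltonian imposes no symmetry on the
statistics matrix.

The order of the limits should be kept in mind. The gap (\ref{gap}) has been
shown to exist for each $N$ and each $R>0$, but we have no bound uniform in
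either. Accordingly, (\ref{lnXi}) is a statement about each cluster
coefficient, while in (\ref{eos}) the projection on the LLL precedes the
thermodynamic limit, as it does in Refs.~\cite{dVO94,IM97}. We have not shown
that these limits can be interchanged at finite density.

The realization found here is two-dimensional. It would be of interest to know
whether the correspondence between LLL anyons and the Calogero model has a
counterpart for the states (\ref{Psipoint}), which could lead to a
one-dimensional model with a nonsymmetric statistics matrix.

\begin{thebibliography}{99}

\bibitem{H91} F.D.M. Haldane, Phys. Rev. Lett. 67 (1991) 937.

\bibitem{Wu94} Y.-S. Wu, Phys. Rev. Lett. 73 (1994) 922.

\bibitem{I94} S.B. Isakov, Mod. Phys. Lett. B 8 (1994) 319.

\bibitem{IM97} S.B. Isakov and S. Mashkevich, Nucl. Phys. B 504 (1997) 701,
cond-mat/9701154.

\bibitem{Iguchi} K. Iguchi, Phys. Rev. B 58 (1998) 6892.

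\bibitem{dVO94} A. Dasni\`eres de Veigy and S. Ouvry, Phys. Rev. Lett. 72
(1994) 600.

\bibitem{IMO95} S.B. Isakov, S. Mashkevich and S. Ouvry, Nucl. Phys. B 448
(1995) 457.

\bibitem{LO94} D. Li and S. Ouvry, Nucl. Phys. B 430 (1994) 563.

\bibitem{OP19} S. Ouvry and A.P. Polychronakos, Nucl. Phys. B 949 (2019) 114797.

\bibitem{SWY96} W.P. Su, Y.-S. Wu and J. Yang, Phys. Rev. Lett. 77 (1996) 3423.

\bibitem{ICJ97} S.B. Isakov, G.S. Canright and M.D. Johnson, Phys. Rev. B 55
(1997) 6727.

\bibitem{WYHK98} Y.-S. Wu, Y. Yu, Y. Hatsugai and M. Kohmoto, Phys. Rev. B 57
(1998) 9907, cond-mat/9706030.

\bibitem{YMSY15} F. Ye, P.A. Marchetti, Z.B. Su and L. Yu, Phys. Rev. B 92
(2015) 235151.

\bibitem{M97} S. Mashkevich, Phys. Lett. A 233 (1997) 30, hep-th/9611048.

\bibitem{GMFRS90} S.M. Girvin, A.H. MacDonald, M.P.A. Fisher, S.-J. Rey and
J.P. Sethna, Phys. Rev. Lett. 65 (1990) 1671.

\bibitem{CLL92} M.Y. Choi, C. Lee and J. Lee, Phys. Rev. B 46 (1992) 1489.

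\bibitem{LLM92} M. Leblanc, G. Lozano and H. Min, Ann. Phys. 219 (1992) 328.

\bibitem{Witten} E. Witten, J. Diff. Geom. 17 (1982) 661.

\bibitem{Chernoff} P.R. Chernoff, J. Funct. Anal. 12 (1973) 401.

\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, J. Diff. Geom. 17 (1982) 15.

\bibitem{MS67} H.P. McKean and I.M. Singer, J. Diff. Geom. 1 (1967) 43;
M.F. Atiyah and R. Bott, Ann. Math. 86 (1967) 374.

\bibitem{Simon} B. Simon, {\em Functional Integration and Quantum Physics}
(Academic Press, New York, 1979).

\bibitem{Ginibre} J. Ginibre, J. Math. Phys. 6 (1965) 238.

\bibitem{CGO89} A. Comtet, Y. Georgelin and S. Ouvry, J. Phys. A 22 (1989) 3917.

\bibitem{O92} K. Olaussen, cond-mat/9207005.

\end{thebibliography}

\end{document}
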